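\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfpar}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\empar}[1]{\smallskip\noindent\emph{#1:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Markets with Dispersed Information:\\ No-Regret Learning, Rational Expectations,\\ and a Square-Root Law of Market Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
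One investor who knows the correct probabilities keeps the cumulative mispricing of a complete market bounded, whatever the other traders do. We determine what remains of this guarantee when the relevant information is divided among traders who must learn to read it from prices. We first show that no-regret learning leads to rational expectations equilibrium, with no common prior and no restriction on the rest of the market. We then show that an information-theoretic formula gives the least mispricing that learners can guarantee against a wealthy adversary. Our main result is a square-root law. For a binary asset and standard continuous signals, such as Gaussian ones, the optimal cumulative mispricing over $T$ periods is $\Theta(\sqrt T)$ for every initial distribution of wealth. An arbitrarily poor manipulator can force this rate and survive, even against cooperating Bayesians who know the model. Conversely, a simple prior-free rule gives prices $O(\sqrt T)$ regret, on every data sequence, against logistic regression on the pooled bounded features of all learners.
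\end{abstract}

\section{Introduction}

Economics offers two classical reasons to trust prices. According to Friedman~\cite{friedman}, traders who move prices away from correct values lose their money to traders who do not. According to Hayek~\cite{hayek}, prices combine knowledge that no individual possesses. Both arguments now apply largely to algorithms, each trained on its owner's private data.

The first argument has an exact form. In a complete market, an investor who bets the true probabilities gains in log wealth share precisely what prices lose in log-likelihood. A share cannot exceed one, so total mispricing over all time is bounded~\cite{be92,blp}. Easley, Kolumbus and Tardos~\cite{ekt} connected this selection process to online learning. They showed that survival is decided by differences in regret, so that a Bayesian with a correct finite prior drives out learners whose regret keeps growing. They proposed the effect of competing learners on prices as a direction for further study.

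In that setting everyone has the same information. Hayek's setting is different: the correct probabilities depend on everyone's signals, so \emph{nobody can bet them}. A trader must infer the others' information from the price, whose meaning changes as the others learn. Rational expectations equilibrium~\cite{radner} assumes that this inference has already been mastered. Whether it can be learned has been a central question since Blume and Easley~\cite{be82} showed that natural Bayesian procedures may fail. This leads to the question of this paper: \emph{when information is dispersed, do learning and selection still make prices correct, and how fast?}

We answer it in the Arrow securities market of \cite{be92,ekt}, extended with private signals and price-contingent orders. Selection still works for a large class of information structures, but it is much weaker. The reason is that a pricing error can be hidden. Suppose that the price is off by a random amount of size $\delta$. A fully informed investor earns about $\delta^2$ per period from the error. An investor with only one of the signals can hardly distinguish the error from news about the other signals, and earns about $\delta^4$. A fixed budget therefore pays for errors of size $T^{-1/4}$ in each of $T$ periods, and their squares add up to $\sqrt T$. We prove that no trading strategies can overcome this obstacle, and that simple learners attain the resulting limit.

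\subsection{Summary of Main Results}

We measure mispricing by the cumulative relative entropy between prices and the posterior given all signals. Let $V_T$ be the least expected mispricing over $T$ periods that the privately informed traders can guarantee, whatever the rest of the market does.

\bfpar{Main Theorems}

\empar{Learning Rational Expectations} Theorem~\ref{thm:ree} shows that under no-regret learning every limit of the empirical distribution of signals, prices and states is a rational expectations equilibrium. If the signals satisfy a separability condition, prices approach the full-information posterior in time average.

\empar{The Speed of Selection} Let $\Phi(\eps)$ be the most information that can be missing from a public statistic when no single trader can add more than $\eps$ to it. Theorem~\ref{thm:rate} shows that $V_T=O(1+T\Phi(1/T))$ for every information structure. It gives the lower bound $\Omega(T\Phi(1/T))$ when posteriors are bounded away from zero and the rest of the market is wealthy. For finite signals, Theorem~\ref{thm:universal} attains the upper bound within a logarithmic factor without knowledge of the model. For finite signals and two states, Theorem~\ref{thm:three} shows that the only rates against a wealthy opponent are $1$, $\sqrt T$ and $T$.

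\empar{The Square-Root Law} Theorem~\ref{thm:rule} gives a simple rule under which prices have $O(\sqrt T)$ regret against logistic regression on the pooled features. Theorem~\ref{thm:lower} shows that, for a binary asset, $V_T=\Omega(\sqrt T)$ whenever the continuous signals of two traders both matter. This holds for arbitrary strategies and however poor the manipulator is. Proposition~\ref{prop:blind} shows that, under downward-sloping demand, even a trader who sees no current signal can cause $\Omega(T^{1/3})$ mispricing and survive.

\bfpar{Roadmap} Section~\ref{sec:model} sets up the market. Sections~\ref{sec:ree}, \ref{sec:speed} and~\ref{sec:sqrt} state the three groups of results and explain the ideas behind them. Section~\ref{sec:disc} discusses their scope and Section~\ref{sec:concl} concludes. Appendix~\ref{app} contains the proofs.

\subsection{Related Work}

\bfpar{Market selection} The theory with common information is due to Blume and Easley~\cite{be92,be06} and Sandroni~\cite{sandroni}. Beygelzimer, Langford and Pennock~\cite{blp} express it as a regret bound for prices. Our treatment of regret and wealth follows~\cite{ekt}. Mailath and Sandroni~\cite{ms} and Sciubba~\cite{sciubba} study survival under asymmetric information in equilibrium models. We assume no equilibrium beliefs and ask for the optimal rate over all strategies. Unlike the inefficiency of Grossman and Stiglitz~\cite{gs}, ours arises with free information and no exogenous supply noise.

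\bfpar{Learning from prices} Bray~\cite{bray} and Marcet and Sargent~\cite{marcet} prove convergence of least-squares learning in linear models under stability conditions. Jordan~\cite{jordan} constructs a procedure that converges in generic finite-state environments. These results specify how all traders behave. Theorem~\ref{thm:ree} uses only a regret guarantee and allows arbitrary additional traders. It is a market counterpart of the theorem of Foster and Vohra~\cite{fv} on correlated equilibrium.

\bfpar{Information aggregation} Separability was introduced by DeMarzo and Skiadas~\cite{ds}. Ostrovsky~\cite{ostrovsky} showed that it governs aggregation by strategic traders with a common prior. The role of threshold functions was found by Feigenbaum, Fortnow, Pennock and Sami~\cite{ffps}. Our function $\Phi$ is a quantitative form of separability, and the qualitative boundary in Theorem~\ref{thm:three} is the one these papers identified.

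The closest work in learning theory is by Collina et al.~\cite{collina}. There, two cooperating parties exchange predictions over many rounds per period and obtain sublinear regret against linear predictors on their joint features. Their covariance argument for additive classes has a counterpart in Section~\ref{sec:sqrt}. Our traders submit whole demand schedules, but they have limited wealth and share a single price with an adversary. Those constraints are the source of our lower bounds.

\bfpar{Betting and forecasting} Dividing wealth among strategies is Cover's method~\cite{cover}. The idea that a fixed point of continuous betting strategies passes the corresponding statistical tests comes from defensive forecasting~\cite{vts} and logical induction~\cite{garrabrant}. The quadratic capital process in Theorem~\ref{thm:rule} is taken from the former. The division of logistic regret into a feature term and a calibration term appears in~\cite{gopalan}. Bounding growth by mutual information goes back to Kelly~\cite{kelly}.

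\section{Model and Preliminaries}\label{sec:model}

There are $S$ states, each with an Arrow security in unit supply. Let $\cP$ be the simplex of distributions over states. Agents $n=1,\dots,N$ are the \emph{learners}. Agent $0$, the \emph{outsider}, stands for the rest of the market. Initial wealths $w^n_0$ are positive and sum to one. We write $\eta=\sum_{n\ge1}w_0^n$ and $\Lambda=\sum_{n\geq1}\log(1/w^n_0)$. Logarithms are natural.

The pairs $(X_t,s_t)$ are i.i.d.\ with law $Q$, where $X_t=(X^1_t,\dots,X^N_t)$ is the profile of private signals. Signals lie in compact metric spaces. This loses no generality, since every standard Borel space can be so metrized. The \emph{full-information posterior} $f_s(x)=Q(s\mid X=x)$ is assumed only to be measurable and positive.

In period $t$, learner $n$ sees $X^n_t$ and submits a continuous \emph{schedule} $\alpha^n_t:\cP\to\operatorname{int}\cP$, which gives the fractions of its wealth to be invested at each price. The outsider sees all signals and schedules, but not $s_t$. It submits a continuous schedule $\alpha_t^0:\cP\to\cP$ and, if several prices clear the market, selects one. Prices and wealths satisfy
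\begin{equation}\label{eq:market}
p_t=\sum_{n=0}^N w^n_{t-1}\alpha^n_t(p_t),\qquad
w^n_t=w^n_{t-1}\frac{\alpha^n_{t,s_t}(p_t)}{p_{t,s_t}}.
\end{equation}
A clearing price exists by Brouwer's theorem. It is strictly positive, and wealths continue to sum to one. An agent \emph{survives} if its wealth stays bounded away from zero.

An agent may divide its wealth into separately managed \emph{accounts} and submit their wealth-weighted average schedule. An account with schedule $\alpha(p)=p$ holds the market portfolio and keeps its value.

In our upper bounds, a learner observes only its own signals, past prices and past states. In our lower bounds, it may also use the entire history $\cF_{t-1}$. This history includes everyone's past signals and any shared or private randomization, which is drawn before $X_t$. The outsider knows $Q$, the learners' strategies and $\cF_{t-1}$.

\begin{definition}
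The \emph{mispricing} up to time $T$ is
\[
M_T=\sum_{t=1}^T\log\frac{f_{s_t}(X_t)}{p_{t,s_t}},\qquad\text{so that}\qquad \E M_T=\sum_{t=1}^T\E\,\KL\big(f(X_t)\,\|\,p_t\big).
\]
The value $V_T$ is the infimum over the learners' strategies of the supremum over the outsider's strategies of $\E M_T$. These strategies may depend on $Q$ and $T$.
\end{definition}

The classical selection argument reads as follows in this notation.

\begin{observation}\label{obs:classic}
If $f(X)$ is a function of one signal $X^n$, then $V_T\le\log(1/w^n_0)$ for every $T$.
\end{observation}

Indeed, if learner $n$ bets $f(X_t)$, then $M_T=\log(w^n_T/w^n_0)$.

To measure how far a market is from this case, call a random variable $U$ a \emph{statistic} if it is conditionally independent of $s$ given $X$.

\begin{definition}
The \emph{hidden information function} of $Q$ is
\[
\Phi(\eps)=\sup\big\{I(s;X\mid U):\ U\text{ is a statistic and } I(s;X^n\mid U)\le\eps\text{ for all }n\big\}.
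\]
We call $Q$ \emph{separable} if $\Phi(0)=0$.
\end{definition}

The function $\Phi$ is nondecreasing. Consider the statistic that tosses a public coin, reports $U$ with probability $c$, and reports $X$ otherwise. It shows that
\begin{equation}\label{eq:scale}
\Phi(c\eps)\ge c\,\Phi(\eps)\quad(0\le c\le1),\qquad\text{and hence}\qquad \Phi(\eps')\le(1+\eps'/\eps)\Phi(\eps)\quad(\eps>0).
\end{equation}

\bfpar{Two states} When $s\in\{0,1\}$, we identify $p$, $f$ and $\alpha$ with their coordinates for state $1$. Agent $n$'s \emph{position} is $a^n(p)=w^n(\alpha^n(p)-p)/(p(1-p))$, and its wealth changes by $a^n(s-p)$. The market clears when positions sum to zero. The budget constraint is
\begin{equation}\label{eq:budget}
-\frac{w^n}{1-p}\le a^n(p)\le\frac{w^n}{p}.
\end{equation}
At a clearing price the total long and short positions are equal, so $|a^n|\le\min\{1/p,1/(1-p)\}\le2$. The learners' total position $A(p)=\sum_{n\ge1}a^n(p)$ is continuous. It tends to $+\infty$ as $p\to0$ and to $-\infty$ as $p\to1$.

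\section{No-Regret Learners and Rational Expectations}\label{sec:ree}

A \emph{plan} for learner $n$ is a continuous function $\alpha(x^n,p)$ with values in $\operatorname{int}\cP$. As in~\cite{ekt}, regret is evaluated at the realized prices:
\[
R^n_T(\alpha)=\sum_{t=1}^T\log\frac{\alpha_{s_t}(X^n_t,p_t)}{\alpha^n_{t,s_t}(p_t)}.
\]
Since $w^n_T\le1$, every plan satisfies
\begin{equation}\label{eq:basic}
\sum_{t=1}^T\log\frac{\alpha_{s_t}(X^n_t,p_t)}{p_{t,s_t}}\le\log\frac1{w^n_0}+R^n_T(\alpha).
\end{equation}

A learner has \emph{no regret} if $\limsup_T R^n_T(\alpha)/T\le0$ almost surely for every plan. Such learners exist and need no knowledge of $Q$. Take countably many plans whose logarithms are uniformly dense among those of all plans, and open an account for each. Regret against a plan that receives a fraction $\pi$ of initial wealth never exceeds $\log(1/\pi)$. A further account holding the market portfolio ensures survival.

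\begin{definition}
A \emph{rational expectations equilibrium} (REE) is a law of $(X,P,s)$ under which $(X,s)\sim Q$, the price $P$ is a statistic, and $\Pr(\,\cdot\mid X^n,P)=P$ for every $n$.
\end{definition}

This is the usual notion for log investors, with randomized prices allowed. Such investors bet their beliefs $q^n=\Pr(\cdot\mid X^n,P)$. Market clearing among them gives $\sum_nw^n\E[q^n_s/P_s]=1$. Each expectation is at least one, with equality only if $q^n=P$, so all beliefs equal the price.

\begin{theorem}\label{thm:ree}
Suppose that every learner has no regret. For every $Q$ and every outsider, almost surely:
\begin{enumerate}
\item Every weak limit point of the empirical distributions of $(X_t,p_t,s_t)$ is an REE.
\item $\limsup_T M_T/T\le\Phi(0)$. If $Q$ is separable, then $\frac1T\sum_{t\le T}\|p_t-f(X_t)\|_1\to0$.
\end{enumerate}
Conversely, suppose that $f_s(x)\ge\Delta>\eta$ for all $s,x$. For every REE and all strategies of the learners, some outsider makes the empirical distributions converge to that REE with probability at least $1-\eta/\Delta$.
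\end{theorem}

\empar{Remark} Suppose that the rest of the market includes a Bayesian who knows $Q$, observes a function $Y$ of the signals, and bets $Q(\cdot\mid Y)$ without conditioning on the price. Its log wealth changes by $M_T-\sum_t\log(f_{s_t}(X_t)/Q(s_t\mid Y_t))$. In a separable market it therefore vanishes at an exponential rate of at least $I(s;X\mid Y)$. Thus knowing the model does not protect a trader from learners who read prices, even if its signal is better than each of theirs.

\section{The Speed of Market Selection}\label{sec:speed}

The value $\Phi(0)$ governs the limit of prices. The behavior of $\Phi$ near zero governs the rate.

\begin{theorem}\label{thm:rate}
For every $Q$, all initial wealths and every $T$,
\[
V_T\le(2+\Lambda)\big(1+T\,\Phi(1/T)\big).
\]
If $f_s(x)\ge\Delta$ for all $s,x$ and $\eta\le\Delta/4$, then also
\[
V_T\ge\frac{\Delta}{16N}\,T\,\Phi(1/T).
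\]
\end{theorem}

For the lower bound, the outsider quotes the posterior of a statistic that leaves each learner an advantage of order $1/T$ per period. The upper bound is the dual statement. A minimax argument produces one plan per learner such that the plans jointly profit from any mispricing above the level $\Phi(1/T)$.

These plans depend on $Q$. However, the learners need only have low regret against them, and so knowledge of $Q$ can be dropped.

\begin{theorem}\label{thm:universal}
Fix finite signal sets and the initial wealths. There are strategies for the learners, depending on neither $Q$ nor $T$, and a constant $C$ such that for every $Q$, every outsider and all $T\ge C$,
\[
\E M_T\le C\Big(\log T+T\,\Phi\big(\tfrac{\log T}{T}\big)\Big)\le C\log T\,\big(1+T\,\Phi(1/T)\big).
\]
\end{theorem}

With two states and finite signals, the rate can be read off from the level sets of $f$. Let $\Omega$ be the support of $X$, let $L_v=\{x\in\Omega:f(x)=v\}$, and let $\Delta=\min_\Omega\min(f,1-f)$. Consider two conditions.
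\begin{itemize}
\item[(T)] For every $v$ there are functions $h^n$ such that, on $\Omega$, $f(x)>v$ if and only if $\sum_nh^n(x^n)>0$.
\item[(Z)] For every value $v$ of $f$ there are functions $h^n$ such that $h^n(x^n)=0$ for all $n$ and all $x\in L_v$, and $(f(x)-v)\sum_nh^n(x^n)>0$ on $\Omega\setminus L_v$.
\end{itemize}
Condition (T) says that individual positions can add up to push the price in the right direction. The stronger condition (Z) says that they can do so while everyone's position is zero at the correct price.

\begin{theorem}\label{thm:three}
Suppose that there are two states and finitely many signals.
\begin{enumerate}
\item If (Z) holds, then $\Phi(\eps)=O(\eps)$ and $V_T=O(1)$.
\item If (T) holds and (Z) fails, then $\Phi(\eps)=\Theta(\sqrt\eps)$ as $\eps\to0$. Hence $V_T=O(\sqrt T)$, and $V_T=\Theta(\sqrt T)$ when $\eta\le\Delta/4$.
\item If (T) fails, then $V_T=\Theta(T)$ for all initial wealths.
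\end{enumerate}
\end{theorem}

For example, let the signals be three independent fair bits. If $f$ is strictly increasing in $x^1+2x^2+4x^3$, the first case holds. If $f$ is a nonconstant function of the majority, the second holds. If it is a nonconstant function of the parity, the third holds.

\section{The Square-Root Law}\label{sec:sqrt}

The preceding section leaves two gaps. Its strategies are not explicit. Also, its general lower bound needs a wealthy outsider, whereas Friedman's argument concerns traders whom selection has already made poor. We now close both gaps for standard models of private information.

\subsection{A Prior-Free Trading Rule}

Suppose that learner $n$ observes features $\varphi^n_t\in\mathbb R^{d_n}$ with $\|\varphi^n_t\|_2\le1$. Let $e_s$ be the unit vector of state $s$, and define
\[
r_t=e_{s_t}-p_t,\qquad G^n_t=\sum_{\tau\le t}r_\tau(\varphi^n_\tau)^{\top}.
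\]

\noindent\textbf{Algorithm (Three Accounts).} Given the horizon $T$, learner $n$ divides its initial wealth equally among three accounts.
\begin{enumerate}
\item The first holds the market portfolio and adds the order $o^n_t=\frac{w^n_0}{6T}G^n_{t-1}\varphi^n_t\in\mathbb R^S$, whatever the price. Its value changes by $\langle r_t,o^n_t\rangle$.
\item The second invests in proportion to $p_s^{1-\kappa}$, where $\kappa=1/(2\sqrt T)$.
\item The third invests equally in all states.
\end{enumerate}
The first account brings private information to the market. The second supplies liquidity, and the third ensures full support. An update takes $O(Sd_n)$ operations.

\begin{theorem}\label{thm:rule}
The rule is feasible and keeps $w^n_t\ge w^n_0/6$ for $t\le T$. Suppose that all learners use it, and let $w_{\min}=\min_{n\ge1}w^n_0$. For matrices $\Theta^n\in\mathbb R^{S\times d_n}$, put $f^\Theta_t=\operatorname{softmax}(\sum_n\Theta^n\varphi^n_t)$ and $\|\Theta\|^2=\sum_n\|\Theta^n\|_F^2$. For every sequence of features and states, every outsider and every $\Theta$,
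\[
\sum_{t=1}^T\log\frac{f^\Theta_{t,s_t}}{p_{t,s_t}}\le\Big(\|\Theta\|\sqrt{12/w_{\min}}+S+2\log(3/\eta)\Big)\sqrt T.
\]
\end{theorem}

The classical bound compares the market with its best trader. Here the market competes with a predictor that no trader has the data to evaluate.

\subsection{The Limit for All Strategies}

\begin{definition}
A two-state law $Q$ with $N\ge2$ real signals is \emph{dispersed} if there is an open box on which the law of $X$ is at least a positive multiple of Lebesgue measure, $f$ is twice continuously differentiable, and $\partial_1f$ and $\partial_2f$ do not vanish.
\end{definition}

\begin{theorem}\label{thm:lower}
Let $Q$ be dispersed and let the outsider have any initial wealth $b>0$. There are $c>0$ and $T_0$, depending only on $Q$ and $b$, with the following property. For every $T\ge T_0$ and all strategies of the learners, the outsider has a strategy under which
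\[
\E M_T\ge c\sqrt T\qquad\text{and}\qquad w^0_t\ge b/4\ \text{ for all $t$, on every path.}
\]
If the learners' total position is nonincreasing in the price, the clearing price is unique whenever the outsider trades.
\end{theorem}

The difficulty is that wealthy learners can defend the correct price with steep demand, which a poor outsider cannot absorb. The proof shows that this defense cannot be sustained. No learner knows where the correct price is, so a steep defense requires the learners to hold large positions against one another. The resulting risk accumulates in $\sum_n(w^n)^2$, which is bounded by one. The learners could try to undo their mutual gains and losses by trading at wrong prices, but this pays the outsider. A single potential function accounts for all three effects.

Call $Q$ \emph{additive} if $f(x)=\operatorname{softmax}(\sum_nh^n(x^n))$ for square-integrable functions $h^n$ with values in $\mathbb R^S$. By Bayes' rule, this includes conditionally independent signals with square-integrable log-likelihood ratios.

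\begin{corollary}[Square-root law]\label{cor:law}
If $Q$ is additive, then it is separable and $V_T=O(\sqrt T)$. If it is also dispersed, then $V_T=\Theta(\sqrt T)$ for all initial wealths.
\end{corollary}

The basic example is $X^n=s+Z^n$ with independent Gaussian noise and $N\ge2$. If one trader saw all the signals, mispricing would be bounded against the same outsider, by Observation~\ref{obs:classic}.

For a second example, take conditionally independent signals in $[-1,1]$ with densities proportional to $\exp(\theta^n_sx)$, of which at least two are informative. Theorem~\ref{thm:rule} applies with $\varphi^n=(1,X^n)/\sqrt2$. Learners who know none of the parameters then guarantee the same order of mispricing as the best team of traders who know them all.

Finally, the failure of bounded mispricing does not depend on the outsider's knowledge of current signals.

\begin{proposition}\label{prop:blind}
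Let $Q$ be dispersed. Suppose that each learner's position is nonincreasing in the price and that their total is strictly decreasing. An outsider with any initial wealth $b>0$, choosing its order from $\cF_{t-1}$ alone, can force $\E M_T=\Omega(T^{1/3})$ while always keeping wealth at least $b/2$.
\end{proposition}

\section{Discussion}\label{sec:disc}

Our lower bounds concern guarantees. They do not say that a profit-seeking trader would choose to distort prices. They say that budget constraints cannot stop a trader who does, and budget constraints are all that the selection argument relies on. The bounds also use the structure of the market: there is one price per period, no subsidy, and no direct communication or side payment between learners. If the learners could merge, Observation~\ref{obs:classic} would apply again.

The results have several limits. Convergence in Theorem~\ref{thm:ree} is in time average. The manipulator and the Three Accounts rule use the horizon $T$. The strategies of Theorem~\ref{thm:universal} do not, but they are not computationally efficient. The lower bounds for a poor outsider are proved for two states. For an outsider without current information, we have not determined the optimal exponent. In the second example above, with downward-sloping demand, it lies between $1/3$ and $1/2$.

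\section{Conclusion}\label{sec:concl}

Market selection extends to dispersed information. No-regret learning is enough to produce rational expectations, and the hidden information function measures how accurate the resulting prices can be kept. In standard continuous models, dividing information between two or more traders raises the unavoidable mispricing from a constant to order $\sqrt T$. Knowledge of the model, which is decisive for survival in~\cite{ekt}, cannot remove this loss. A natural next step is to ask which changes in market design, such as several trading rounds per period, can do so.

\appendix
\section*{APPENDIX}
\section{Proofs}\label{app}

We use Pinsker's inequality, $\KL(q\|p)\ge\frac12\|q-p\|_1^2$, and the following fact. For any joint law of $(X^n,P,s)$,
\begin{equation}\label{eq:best}
\inf_{\text{plans }\alpha}\E[-\log\alpha_s(X^n,P)]=H(s\mid X^n,P).
\end{equation}
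The inequality ``$\ge$'' is nonnegativity of relative entropy. For ``$\le$'', approximate $\Pr(\cdot\mid X^n,P)$ in $L^1$ by continuous $\cP$-valued functions. Mix these with the uniform distribution at a fixed small weight, pass to the limit, and then let the weight tend to zero.

\subsection{Rational Expectations}

\begin{proof}(Theorem~\ref{thm:ree})
Let $\nu_T$ be the empirical distribution. Fix a countable dense family of plans as in Section~\ref{sec:ree}, and continuous functions $f^k$ converging to $f$ in $L^1(Q)$. The following hold almost surely.
\begin{itemize}
\item The regret condition holds for all plans in the family.
\item The $(X,s)$-marginal of $\nu_T$ tends to $Q$, and $\int\log f_s(x)\,d\nu_T\to-H(s\mid X)$.
\item $\int\|f-f^k\|_1\,d\nu_T\to\E\|f-f^k\|_1$ for every $k$.
\item $\int(e_s-f(x))h(x,p)\,d\nu_T\to0$ for every continuous $h$.
\end{itemize}
The last item is the strong law for bounded martingale differences, applied to a countable dense set of $h$.

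Fix such a path, and let $\nu$ be a limit of $\nu_T$ along a subsequence. By the third item, we may pass to the limit in the integrals of $f(x)h(x,p)$ and $\|p-f(x)\|_1$ as if $f$ were continuous. The last item then shows that $P$ is a statistic under $\nu$.

For a plan $\alpha$, the function $\log(\alpha_s(x^n,p)/p_s)$ is lower semicontinuous and bounded below. So \eqref{eq:basic} gives $\E_\nu[-\log P_s]\le\E_\nu[-\log\alpha_s(X^n,P)]$. By \eqref{eq:best}, $\E_\nu[-\log P_s]\le H_\nu(s\mid X^n,P)$. This forces $P=\nu(\cdot\mid X^n,P)$ and proves part 1.

For part 2, take a subsequence along which $M_T/T$ tends to its limit superior and $\nu_T$ tends to some $\nu$. By \eqref{eq:basic}, that limit is at most $\E_\nu[-\log\alpha_s(X^n,P)]-H(s\mid X)$ for every plan. By \eqref{eq:best} and part 1, it is therefore at most
\[
H_\nu(s\mid P)-H(s\mid X)=I_\nu(s;X\mid P)\le\Phi(0).
\]
If $\Phi(0)=0$, then $P=f(X)$ under every limit point, so $\int\|p-f(x)\|_1\,d\nu_T\to0$.

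For the converse, let $W_t=\sum_{n\ge1}w^n_t$. While $W_{t-1}\le\Delta$, the outsider can make any $p$ with $\min_sp_s\ge\Delta$ a clearing price. It does so by investing the nonnegative amounts $p-\sum_{n\ge1}w^n_{t-1}\alpha^n_t(p)$. Every REE price qualifies, since $P=\E[f(X)\mid P]$. Let the outsider draw $p_t$ from the REE law of $P$ given $X=X_t$ until $W_t$ first exceeds $\Delta$. The REE condition makes the stopped process $W_t$ a nonnegative martingale. By the maximal inequality, it exceeds $\Delta$ with probability at most $\eta/\Delta$. On the remaining event, the triples coincide with an i.i.d.\ sample from the REE.
\end{proof}

\subsection{Rates}

We use the following case of Fan's minimax theorem~\cite{fan}. Let $F(\mu,\alpha)$ be real-valued, continuous and affine in $\mu$ on a compact convex set, and concave in $\alpha$ on a convex set. Then $\sup_\alpha\min_\mu F=\min_\mu\sup_\alpha F$.

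Fix $\eps\in(0,1]$. Put $\gamma=\eps/(8N)$ and write $p^\gamma_s=(1-\gamma)p_s+\gamma/S$. Note that $-N\log(1-\gamma)\le\eps/4$. For plans $\alpha=(\alpha^1,\dots,\alpha^N)$ and $\theta\in(0,1]$, define
\[
\Gamma_Q(\alpha,\theta)=\inf_P\ \E\Big[\sum_n\log\alpha^n_s(X^n,P)-(N-\theta)\log P^\gamma_s\Big]+\theta H(s\mid X),
\]
where $P$ ranges over statistics with values in $\cP$.

\begin{lemma}\label{lem:dual}
(a) For $\theta=\eps/(\eps+\Phi(\eps))$, there are plans with $\alpha^n_s\ge\gamma/S$ and $\Gamma_Q(\alpha,\theta)\ge-3\eps/2$.

(b) Suppose that $\Gamma_Q(\alpha,\theta)\ge-7\eps/4$ for some $\alpha$ and $\theta$, and that $R^n_T(\alpha^n)\le R$ for all $n$ on every path. Then $\theta\,\E M_T\le2\eps T+\Lambda+NR$ against every outsider.
\end{lemma}

\begin{proof}
(a) The laws $\mu$ of $(X,P)$ with the given $X$-marginal form a weakly compact convex set. Let $F(\mu,\alpha)$ be the quantity minimized in $\Gamma_Q$, including the entropy term. It is concave in $\alpha$ and affine in $\mu$. It is also continuous in $\mu$, because replacing $f$ by continuous $L^1$ approximations approximates $F$ uniformly in $\mu$.

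Fix $\mu$ and let $\eps'=\max_nI(s;X^n\mid P)$. We have $\E[-\log P_s^\gamma]\ge H(s\mid P)$ and $\theta\Phi(\eps)\le\eps$. Hence \eqref{eq:best} and \eqref{eq:scale} give
\[
\sup_\alpha F(\mu,\alpha)\ge\sum_nI(s;X^n\mid P)-\theta I(s;X\mid P)\ge\eps'-\theta(1+\eps'/\eps)\Phi(\eps)\ge-\eps.
\]
By the minimax theorem, some $\alpha$ has $\Gamma_Q(\alpha,\theta)\ge-5\eps/4$. Replacing each $\alpha^n$ by $(\alpha^n)^\gamma$ loses at most $\eps/4$.

(b) Let
\[
\xi_t=\sum_n\log\alpha^n_{s_t}(X^n_t,p_t)-(N-\theta)\log p^\gamma_{t,s_t}-\theta\log f_{s_t}(X_t).
\]
Given $X_t$, the price $p_t$ is independent of $s_t$, so $\E\xi_t\ge-7\eps/4$. Since $p^\gamma_s\ge(1-\gamma)p_s$,
\[
\sum_n\log\frac{\alpha^n_{s_t}(X^n_t,p_t)}{p_{t,s_t}}\ge\theta\log\frac{f_{s_t}(X_t)}{p_{t,s_t}}+\xi_t-\frac\eps4.
\]
Sum over $t$, apply \eqref{eq:basic}, and take expectations.
\end{proof}

\begin{proof}(Theorem~\ref{thm:rate})
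For the upper bound, let the learners follow the plans of Lemma~\ref{lem:dual}(a) with $\eps=1/T$, and apply part (b) with $R=0$.

For the lower bound, let $\eps=\Delta/(4NT)$ and let $U$ be any statistic admissible for $\Phi(\eps)$. Let $\tau$ be the first time that $W_t>\Delta$, or $T$ if that comes first. For $t\le\tau$, the outsider draws $U_t$ given $X_t$ and sets $p_t=\Pr(\cdot\mid U_t)$. As in the proof of Theorem~\ref{thm:ree}, this is feasible.

In such a period, $(1+w^n_t)/(1+w^n_{t-1})=\tilde\alpha_{s_t}/p_{t,s_t}$, where
\[
\tilde\alpha=\frac{p_t+w^n_{t-1}\alpha^n_t(p_t)}{1+w^n_{t-1}}\in\cP
\]
is determined by $\cF_{t-1}$, $X^n_t$ and $U_t$. Given $\cF_{t-1}$, the expected logarithm of this ratio is therefore at most $I(s;X^n\mid U)\le\eps$. It follows that
\[
\E\sum_{n\ge1}\log(1+w^n_\tau)\le\eta+NT\eps\le\Delta/2.
\]
Since $\log(1+w)\ge w\log2$ on $[0,1]$, we get $\Pr(W_\tau>\Delta)\le1/(2\log2)<3/4$. Each period thus satisfies $t\le\tau$ with probability at least $1/4$. Conditional on this, its expected mispricing is $I(s;X\mid U)$. Other periods contribute nonnegative amounts in expectation. So $V_T\ge T\Phi(\eps)/4$, and \eqref{eq:scale} completes the proof.
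\end{proof}

\begin{proof}(Theorem~\ref{thm:universal})
Let $d$ be the number of pairs $(x,s)$. For each integer $j\ge2$, set $\eps=1/j$ and divide the laws $Q$ into at most $(j^2+1)^d$ cells of sup-norm diameter at most $j^{-2}$. In each cell choose a law $Q'$ whose value $\Phi_{Q'}(\eps)$ is within $\eps$ of the infimum over the cell. Take the plans $\alpha$ and the number $\theta$ that Lemma~\ref{lem:dual}(a) gives for $Q'$.

Learner $n$ opens an account for each resulting plan $\alpha^n$, with weight proportional to $j^{-2}(j^2+1)^{-d}$. Its regret against that plan is $O(\log j)$ at all times.

Now take $j=\lceil T/\log T\rceil$ and the cell containing the true law $Q$. With finite signals,
\[
\Gamma_Q(\alpha,\theta)=\sum_x\min_p\sum_sQ(x,s)\Big[\sum_n\log\alpha^n_s(x^n,p)-(N-\theta)\log p^\gamma_s\Big]+\theta H_Q(s\mid X).
\]
The bracket is $O(\log j)$ in absolute value, and the entropy varies by $O(j^{-2}\log j)$ within a cell. Hence $|\Gamma_Q-\Gamma_{Q'}|\le\eps/4$ for large $j$, uniformly in $Q$. Also $1/\theta\le2+\Phi_Q(\eps)/\eps$. Lemma~\ref{lem:dual}(b) gives
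\[
\E M_T\le\big(2+j\,\Phi_Q(1/j)\big)\cdot O(\log T),
\]
which is the first bound. The second follows from \eqref{eq:scale}.
\end{proof}

\begin{proof}(Theorem~\ref{thm:three})
We may assume that $f$ is not constant. Let $g$ be the least gap between its values. Constants $c,C>0$ below depend only on $Q$. For a law $\mu$ on $\Omega$, put
\[
p=\E_\mu f,\qquad D=\Var_\mu f,\qquad d=\sum_n\Var_\mu\big(\E_\mu[f\mid X^n]\big).
\]
On $[\Delta,1-\Delta]$, relative entropy is comparable to squared distance. So if $\mu$ is the law of $X$ given $U=u$, then $D$ is comparable to $I(s;X\mid U=u)$, and $d$ is comparable to $\sum_nI(s;X^n\mid U=u)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\E_\mu\Big[(f-p)\sum_nh^n(X^n)\Big]\le\sqrt d\,\sum_n\|h^n\|_{L^2(\mu)}.
\end{equation}

\emph{Upper bounds.} Assume (T). There are finitely many sets $\{f>p\}$. After shifting and scaling, each has a representation with $\sum_nh^n\ge1$ on the set and $\sum_n h^n\le-1$ off it. Then \eqref{eq:cs} gives $D\le\E_\mu|f-p|\le C\sqrt d$. Averaging over $u$ and using Jensen's inequality yields $\Phi(\eps)=O(\sqrt\eps)$.

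Assume (Z). Let $L_v$ be the level set of largest $\mu$-mass and let $m=1-\mu(L_v)$. Then $D\le m$ and $|p-v|\le m$. At most one value of $f$ is closer than $g/2$ to $p$, so $gm/2\le\E_\mu|f-p|\le C\sqrt d$. If $m>g/2$, this implies $m\le Cd$. If $m\le g/2$, then off $L_v$ the difference $f-p$ has the sign of $f-v$ and size at least $g/2$. Applying \eqref{eq:cs} to the functions in (Z) gives $cm\le C\sqrt{dm}$, so again $m\le Cd$. Thus $D\le Cd$ and $\Phi(\eps)=O(\eps)$.

\emph{Failure of (Z).} Gordan's theorem says that if a finite system $Bh>0$ has no solution, then $\nu^\top B=0$ for some probability vector $\nu$. Suppose that (Z) fails at $v$. We obtain a law $\nu$ on $\Omega\setminus L_v$ with
\[
\sum_{x:\,x^n=y}\nu(x)(f(x)-v)=0
\]
for every $n$ and every signal $y$ of learner $n$ that does not occur in $L_v$. Let $\mu=(1-m)\mathrm{Unif}(L_v)+m\nu$ with $m\le1/2$. Then $\E_\mu[f-v\mid X^n=y]$ is zero for those signals and at most $2|\Omega|m$ in absolute value for the others. So $d\le Cm^2$, whereas $D\ge m(1-m)g^2$.

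Let $q_0=\min_{x\in\Omega}Q(x)$. Given $X=x$, let $U$ report a blank with probability $q_0\mu(x)/Q(x)$, and report $x$ otherwise. The blank has probability $q_0$ and posterior $\mu$. Therefore $\Phi(Cm^2)\ge cm$. Parts 1 and 2 now follow from Theorem~\ref{thm:rate}.

\emph{Failure of (T).} Choose $v\in(0,1)$ at which (T) fails and which is not a value of $f$. In any period, the learners' total position at price $v$ has the form $\sum_nh^n(x^n)$. So some $x\in\Omega$ has either $f(x)>v$ and $A(v)\le0$, or $f(x)<v$ and $A(v)>0$. By the intermediate value theorem, $A$ then has a zero at $v$ or on the opposite side of $v$ from $f(x)$. The outsider holds the market portfolio and selects this price. Expected mispricing is at least $2q_0\min_\Omega(f-v)^2$ in every period. The bound $V_T=O(T)$ follows from Theorem~\ref{thm:rate}, since $\Phi\le\log2$.
\end{proof}

\subsection{The Square-Root Law}

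For $q=\operatorname{softmax}(z)$ and $p\in\operatorname{int}\cP$, nonnegativity of relative entropy gives
\begin{equation}\label{eq:gibbs}
\log\frac{q_s}{p_s}\le\log\frac{q_s}{p_s}+\KL(p\|q)=\langle e_s-p,\ z-\log p\rangle.
\end{equation}

\begin{proof}(Theorem~\ref{thm:rule})
By induction, the first account of learner $n$ has value
\[
\frac{w^n_0}{3}\Big(1+\frac{\|G^n_t\|_F^2-\sum_{\tau\le t}\|r_\tau\|_2^2\|\varphi^n_\tau\|_2^2}{4T}\Big)\ge\frac{w^n_0}6+\frac{w^n_0\|G^n_t\|_F^2}{12T},
\]
where we used $\|r_\tau\|_2^2\le2$. The formula holds for every possible price and state in period $t$. So the account holds a positive amount of each security, and its schedule is feasible and continuous. Total wealth is one, so $\sum_n\|G^n_T\|_F^2\le12T/w_{\min}$. With $z_t=\sum_n\Theta^n\varphi^n_t$, this gives
\begin{equation}\label{eq:feature}
\sum_t\langle r_t,z_t\rangle=\sum_n\langle\Theta^n,G^n_T\rangle\le\|\Theta\|\sqrt{12T/w_{\min}}.
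\end{equation}

For the second account, use $e^y\le1+y+y^2e^y/2$ for $y\ge0$, together with $\sqrt u\log^2u\le4$ on $(0,1]$. Since $\kappa\le1/2$, we get $\sum_jp_j^{1-\kappa}\le1+\kappa H(p)+2S\kappa^2$. The account's log return is therefore
\[
-\kappa\log p_{t,s_t}-\log\sum_jp_{t,j}^{1-\kappa}\ge\kappa\langle r_t,-\log p_t\rangle-2S\kappa^2.
\]
All second accounts have the same return. Together they start with $\eta/3$ and end with at most one. Hence
\begin{equation}\label{eq:calib}
\sum_t\langle r_t,-\log p_t\rangle\le\frac{\log(3/\eta)}\kappa+2S\kappa T=\big(2\log(3/\eta)+S\big)\sqrt T.
\end{equation}
Add \eqref{eq:feature} and \eqref{eq:calib} and apply \eqref{eq:gibbs}.
\end{proof}

For the lower bounds, let $B$ be a bounded box as in the definition of a dispersed law. Shrink it so that $2v\le f\le1-2v$ on $B$ for some $v\in(0,1/4]$. Then $f(1-f)\ge v$ on $B$. The next lemma says that an error of size $\delta$ is worth only $O(\delta^4)$ to any one learner.

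\begin{lemma}\label{lem:hide}
There are a constant $C_0$ and a function $\chi$ with values in $[0,1]$, vanishing outside $B$ and with $\E\chi(X)>0$, such that the following holds. For all $\delta\in(0,v]$, all $\gamma>0$, every $n$ and every bounded measurable function $u$,
\[
\sum_{\sigma=\pm1}\E\big[\chi(X)\,(\sigma\delta u_\sigma-\gamma u_\sigma^2)\big]\le\frac{C_0\delta^4}{\gamma},\qquad\text{where } u_\sigma=u\big(X^n,f(X)-\sigma\delta\big).
\]
\end{lemma}

\begin{proof}
Take a nonzero smooth function $\psi\ge0$ with compact support in $B$, small enough that $\psi^2dx$ is dominated by the law of $X$. Let $\chi$ be the density of $\psi^2dx$ with respect to that law.

Choose $j\in\{1,2\}$ with $j\ne n$. The map $x\mapsto(z,y)=(x^{-j},f(x))$ is a $C^2$ diffeomorphism of $B$ onto its image, and $z$ includes the coordinate $x^n$. The map carries $\psi^2dx$ to $r(z,y)^2\,dz\,dy$, where $r=\psi/\sqrt{|\partial_jf|}$. Extended by zero, $r$ is $C^1$ with compact support. It is therefore Lipschitz, with some constant $\ell$.

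Write $r_\pm=r(z,p\pm\delta)$ and $u=u(x^n,p)$. Substituting $p=y-\sigma\delta$, the left side becomes
\[
\iint\Big[\delta(r_+^2-r_-^2)\,u-\gamma(r_+^2+r_-^2)\,u^2\Big]\,dz\,dp.
\]
The integrand vanishes where $r_+=r_-=0$, and thus outside a fixed bounded set. Elsewhere, maximizing over $u$ bounds it by
\[
\frac{\delta^2(r_+-r_-)^2(r_++r_-)^2}{4\gamma(r_+^2+r_-^2)}\le\frac{2\ell^2\delta^4}{\gamma}.\qedhere
\]
\end{proof}

\begin{proof}(Theorem~\ref{thm:lower})
Sums over $n$ run over the learners. Define, in order,
\begin{gather*}
\beta=\frac b4,\qquad K=\frac5\beta,\qquad \rho=\frac{2K}v,\qquad L=\frac{NK\rho+2}\beta,\\
C_1=\max\Big\{K\rho,\frac Lv\Big\},\qquad\gamma=\min\Big\{\frac v{K^2},\frac1{NC_1^2}\Big\},\qquad C_2=\frac{1+NC_0/(2\gamma)}{\E\chi(X)}.
\end{gather*}
These depend only on $Q$ and $b$. Define $\delta$ and $\lambda$ by
\[
\delta^4=\frac{3(K+1)}{bT},\qquad\lambda=C_2\delta^2.
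\]
Take $T$ large enough that $\delta\le v$, $L\delta\le K$, $\lambda\le1$, $(NC_1+2)\delta\le1$ and $L\delta/\rho+\gamma L^2\delta^2\le v/2$.

\emph{Step 1: the outsider's options.} Let $\tau$ be the first time that $w^0_t\le b/2$, or $T$ if that comes first. In each period $t\le\tau$, the outsider stakes $\beta$ on a portfolio $(y,1-y)$ and holds the market portfolio with the rest. After $\tau$ it holds only the market portfolio. Its wealth is therefore always at least $b/4$. Its position $\beta\big(y/p-(1-y)/(1-p)\big)$ is strictly decreasing in $p$, which proves the uniqueness claim.

By choosing $y\in[0,1]$, the outsider can make $p$ a clearing price exactly when $-\beta/p\le A(p)\le\beta/(1-p)$. Call such a price \emph{attainable}. If $P$ is not attainable, the intermediate value theorem gives one of two alternatives:
\begin{equation}\label{eq:alt}
\begin{aligned}
&A(P)>\beta,\text{ and some attainable }p>P\text{ has }a^0\le-\beta;\quad\text{or}\\
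&A(P)<-\beta,\text{ and some attainable }p<P\text{ has }a^0\ge\beta.
\end{aligned}
\end{equation}
In each case we take the first attainable price in the indicated direction. This choice is measurable.

\emph{Step 2: the potential.} Let $Z=Kw^0+\sum_n(w^n)^2$, so that $0\le Z\le K$. Fix the history and the signals $x$. At an attainable price $p$, the expected change of $Z$ is
\[
D(p)=Ka^0(f-p)+2(f-p)\sum_nw^na^n+\big(f(1-f)+(f-p)^2\big)\sum_n(a^n)^2.
\]
Since $|a^n|\le2$ at a clearing price, the middle term is at least $-4|f-p|$. As $K\beta=5$, we obtain
\begin{equation}\label{eq:harvest}
a^0(f-p)\ge\beta|f-p|\quad\Longrightarrow\quad D(p)\ge|f-p|.
\end{equation}
Put $J(p)=\lambda(f-p)^2+D(p)$. There is always an attainable price $p_0$ with $J(p_0)\ge0$. If $f$ is attainable, take $p_0=f$. Otherwise apply \eqref{eq:alt} with $P=f$, and then \eqref{eq:harvest}.

\emph{Step 3: a bound that holds whether or not the target is attainable.} For $P\in[v,1-v]$, define
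\[
u^n(x^n,P)=\begin{cases}(K-2w^n)\,a^n(P)&\text{if }|a^n(P)|\le\rho\delta\quad(\text{a \emph{small} position}),\\ L\delta\,a^n(P)&\text{otherwise.}\end{cases}
\]
By \eqref{eq:budget}, $|u^n|\le C_1\delta$, and so $\gamma\sum_n(u^n)^2\le\delta^2$. For $x\in B$ and $\sigma=\pm1$, evaluate these functions at the target $P=f(x)-\sigma\delta$ and set
\[
\tilde J_\sigma=\lambda\delta^2+\sum_n\big[-\sigma\delta u^n+\gamma(u^n)^2\big].
\]
We claim that some attainable price $p_\sigma$ has $J(p_\sigma)\ge\tilde J_\sigma$.

\emph{Case 1: $P$ is attainable.} Since $a^0=-\sum_na^n$ and $f-P=\sigma\delta$,
\[
J(P)\ge\lambda\delta^2+\sum_n\big[-\sigma\delta(K-2w^n)a^n+v(a^n)^2\big].
\]
Compare this with $\tilde J_\sigma$ term by term. For a small position, the linear parts agree and $\gamma(u^n)^2\le v(a^n)^2$. For any other position, $\delta<|a^n|/\rho$, so the term above is at least $(v-K/\rho)(a^n)^2=v(a^n)^2/2$. The corresponding term of $\tilde J_\sigma$ is at most $(L\delta/\rho+\gamma L^2\delta^2)(a^n)^2\le v(a^n)^2/2$. So $p_\sigma=P$ works.

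\emph{Case 2: $P$ is not attainable and $\sigma A(P)>\beta$.} Here the learners defend the correct price. We have
\[
\sigma\sum_nu^n=L\delta\,\sigma A(P)+\sigma\sum_{n\text{ small}}(K-2w^n-L\delta)a^n\ge L\delta\beta-NK\rho\delta=2\delta.
\]
Thus $\tilde J_\sigma\le\lambda\delta^2-2\delta^2+\delta^2\le0$, and $p_\sigma=p_0$ works.

\emph{Case 3: $P$ is not attainable and $\sigma A(P)<-\beta$.} Here the learners push the price away from $f$. The price given by \eqref{eq:alt} lies beyond $P$ and satisfies the premise of \eqref{eq:harvest}. At that price, $J\ge\delta\ge(NC_1+2)\delta^2\ge\tilde J_\sigma$. This proves the claim.

\emph{Step 4: the strategy and its drift.} If $x\notin B$, the outsider implements $p_0$. If $x\in B$, it implements whichever of $p_0,p_{+1},p_{-1}$ has the largest $J$. In both cases, $J(p_t)\ge\chi(x)(\tilde J_{+1}+\tilde J_{-1})/2$. Given $\cF_{t-1}$, each $u^n$ depends only on $x^n$ and $P$. So Lemma~\ref{lem:hide} gives, for $t\le\tau$,
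\[
\E[J(p_t)\mid\cF_{t-1}]\ge\lambda\delta^2\,\E\chi(X)-\frac{NC_0\delta^4}{2\gamma}=\delta^4.
\]
Write $\mathcal E=\E\sum_{t\le\tau}(f(X_t)-p_t)^2$. Summing over periods,
\begin{equation}\label{eq:sum}
\lambda\mathcal E+\E Z_\tau-Z_0\ge\delta^4\,\E\tau.
\end{equation}

\emph{Step 5: conclusion.} Suppose that $\lambda\mathcal E\le1$. Since $Z_0\ge Kb=20$, inequality \eqref{eq:sum} gives $\E Z_\tau\ge19$. As $Z\le Kw^0+1$, it follows that $\E w^0_\tau\ge18/K=0.9b$. On the other hand, $\E w^0_\tau\le b/2+\Pr(\tau=T)$. Hence $\E\tau\ge0.4bT$.

The right side of \eqref{eq:sum} is then at least $1.2(K+1)$, while the left side is at most $K+1$. This is a contradiction, so $\mathcal E>1/\lambda$. By Pinsker's inequality,
\[
\E M_T\ge\frac2\lambda=\frac2{C_2}\sqrt{\frac{bT}{3(K+1)}}.\qedhere
\]
\end{proof}

\begin{proof}(Corollary~\ref{cor:law})
Let $U$ be admissible for $\Phi(\eps)$. Put $P=\Pr(\cdot\mid U)$ and $q^n=\Pr(\cdot\mid X^n,U)$. Take expectations in \eqref{eq:gibbs} with $q=f(X)$ and $p=P$. Since $\E\langle e_s-P,\log P\rangle=0$, the Cauchy--Schwarz and Pinsker inequalities give
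\[
I(s;X\mid U)\le\sum_n\E\langle q^n-P,h^n(X^n)\rangle\le\sqrt{2\eps}\,\sum_n\big(\E\|h^n(X^n)\|_\infty^2\big)^{1/2}.
\]
So $\Phi(0)=0$ and $\Phi(\eps)=O(\sqrt\eps)$. Now apply the upper bound of Theorem~\ref{thm:rate}, and Theorem~\ref{thm:lower}.
\end{proof}

\begin{proof}(Proposition~\ref{prop:blind})
Let $\kappa=T^{-1/3}$, with $T$ large. In a given period, let $p^\circ(x)$ be the clearing price when the outsider holds the market portfolio, and put
\[
k(x)=\big(f(x)-p^\circ(x)\big)^2+\sum_{n\ge1}a^n\big(x^n,p^\circ(x)\big)^2.
\]
Call the period \emph{thin} if $\int_Bk(x)\,dx\le\kappa^2$. This property is determined by $\cF_{t-1}$.

\emph{Thin periods are cheap to disturb.} Choose a smaller box $B'\subset B$, a number $h>0$ and, for $j=1,2$, a shift $\zeta_j$ along coordinate $j$, such that $x+\zeta_j\in B$ and $f(x+\zeta_j)\ge f(x)+2h$ for all $x\in B'$. Let $C^2=4/\mathrm{vol}(B')$. In a thin period, Markov's inequality shows that on at least half of $B'$ we have $k(x+\zeta_j)\le C^2\kappa^2$ for both $j$.

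Fix such an $x$ and a learner $n$, and take $j\ne n$. The learner has the same signal at $x$ and at $x+\zeta_j$. Also $p^\circ(x+\zeta_j)\ge f(x)+h$ once $C\kappa\le h$. By monotonicity, $a^n(x^n,p)\ge-C\kappa$ for all $p\le f(x)+h$. Thus a stake of $NC\kappa$ on state $1$ raises the price above $f(x)+h$. The expected mispricing in that period is then at least a constant $c_1>0$.

The outsider places this stake in the first $m=\lfloor b/(2NC\kappa)\rfloor$ thin periods and otherwise holds the market portfolio. It loses at most $b/2$. If there are at least $m$ thin periods with probability at least $1/2$, then $\E M_T\ge c_1m/2=\Omega(T^{1/3})$.

\emph{Other periods are costly to the learners.} In the remaining case, the expected number of periods that are not thin is at least $(T-m)/2$. Let $Y=\sum_{n\ge1}(w^n)^2$, $\omega=f(1-f)$ and $e=f-p$. Given the signals and a clearing price, the expected change of $Y$ is at least
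\[
2e\sum_nw^na^n+\omega\sum_n(a^n)^2\ \ge\ \frac\omega2\sum_n(a^n)^2-\min\Big\{4|e|,\frac{2e^2}\omega\Big\}\ \ge\ \frac\omega2\sum_n(a^n)^2-16\,\KL(f\|p).
\]
The last step uses $\KL(f\|p)=\int_f^p\frac{u-f}{u(1-u)}\,du\ge\frac{e^2}{2(\omega+|e|)}$.

By Pinsker's inequality, the conditional expectation of $Y_t-Y_{t-1}+17\,\KL(f(X_t)\|p_t)$ given $\cF_{t-1}$ is therefore at least $c_2\kappa^2$ in a period that is not thin, for a constant $c_2>0$. It is nonnegative in every period. Since $0\le Y\le1$, we conclude that $1+17\,\E M_T\ge c_2\kappa^2(T-m)/2=\Omega(T^{1/3})$.
\end{proof}

\end{document}
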